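\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Ptwo}{\mathcal P_2}
\newcommand{\Pbar}{\overline{\mathcal P_2}}
\newcommand{\W}{\mathscr W_2}
\newcommand{\Wbar}{\overline{\mathscr W_2}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}

\title{A Short Proof of Convergence for Monotone Multispecies Flows}
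\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conger, Hoffmann, Mazumdar and Ratliff that a strongly monotone system of continuity equations converges exponentially to a unique steady state, which for coupled gradient flows is the unique Nash equilibrium. The analytic input is the Benamou--Brenier description of a single curve of measures. From it we derive two inequalities. The first gives the rate, uniqueness and existence at once. The second shows that the steady state is a Nash equilibrium and that there is no other. The proof uses no tangent space theory, fixed point theorem, displacement convexity or existence of minimizers, and it removes the lower semicontinuity hypothesis. We also make explicit the conventions on which the original statement depends.
\end{abstract}

\section{Introduction}\label{sec:intro}

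Interacting populations and games in mixed strategies are often modeled by several probability measures, each transported by a velocity that depends on all of them. Such a system need not decrease any common energy. Conger, Hoffmann, Mazumdar and Ratliff \cite{CHMR} showed that its long-time behavior can be controlled by a monotonicity condition instead. The purpose of this note is to simplify the proof of their main theorem.

The state of the system is $\rho=(\rho_1,\dots,\rho_n)\in\Pbar:=\prod_i\Ptwo(\R^{d_i})$, and the dynamics are
\begin{equation}\label{eq:flow}
\partial_t\rho_i+\dv(\rho_i\,v_i[\rho])=0\,,\qquad i=1,\dots,n\,.
\end{equation}
Distances are measured by $\Wbar(\mu,\nu)^2=\sum_i\W(\mu_i,\nu_i)^2$, where $\W$ is the Wasserstein-2 metric. We write $\Gamma^*(\mu,\nu)$ for the set of products $\gamma=\gamma_1\otimes\dots\otimes\gamma_n$ of optimal plans between $\mu_i$ and $\nu_i$, and $v[\rho](x)=(v_i[\rho](x_i))_{i}$. The system is a \emph{coupled gradient flow} if $v_i=-\nabla_{x_i}\delta_{\rho_i}F_i$, where $F_i$ is the cost of player $i$.

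\begin{definition}[Monotonicity \cite{CHMR}]
The field $v$ is $\lambda$-monotone in a geodesically convex set $\A\subseteq\Pbar$ if
\begin{equation}\label{eq:mono}
-\int\ip{x-y}{v[\mu](x)-v[\nu](y)}\dd\gamma(x,y)\ge\lambda\,\Wbar(\mu,\nu)^2
\end{equation}
whenever $\mu,\nu\in\A$ and $\gamma\in\Gamma^*(\mu,\nu)$.
\end{definition}

\begin{theorem}[Convergence, informal]
If $\lambda>0$, solutions of \eqref{eq:flow} in $\A$ approach a unique steady state at the exponential rate $\lambda$. For a coupled gradient flow, this state is the only Nash equilibrium.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. Its proof follows the Euclidean picture. A trajectory of $\dot x=v(x)$ with finite length has an endpoint $x^\infty$. Comparing any solution $z$ with ever later parts of that trajectory gives
\[
\|z(t)-x^\infty\|\le e^{-\lambda t}\|z(0)-x^\infty\|\,,
\]
before $x^\infty$ is known to be stationary. Stationarity follows by starting $z$ at $x^\infty$. Monotonicity then says that the field points towards $x^\infty$:
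\[
\ip{x^\infty-x}{v(x)}\ge\lambda\|x^\infty-x\|^2\,.
\]
So at any other state, some player gains by moving towards its own coordinate of $x^\infty$. This settles both claims about Nash equilibria.

\subsection{Contributions}

\paragraph{Steady state and rate.}
The proof in \cite{CHMR} quotes two differentiation theorems for $\W$ \cite[Theorems 3.11 and 3.14]{CSS} and a fixed point lemma for semigroups \cite[Lemma 7.3]{CT}. It differentiates the distance once to obtain the steady state and again to obtain the rate. We need a single one-sided differential inequality, and we prove it. The idea is to view a curve in the frame of a smooth flow that nearly matches its velocity. In that frame the curve barely moves, so the Benamou--Brenier bound suffices. No splitting of the velocity into tangent and divergence-free parts is required.

\paragraph{Nash equilibrium.}
The argument in \cite{CHMR} uses four lemmas, on critical points, minimizers and displacement convexity. It also needs an existence theorem for minimizers, and hence lower semicontinuity of the costs. We replace all of this by inequality \eqref{eq:inward}, which also shows that the cost of a unilateral deviation grows quadratically.

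\subsection{Related Literature}

\paragraph{Monotone operators and games.}
Comparing a trajectory with its time shifts is a classical device for contraction semigroups \cite{Brezis}. Inequality \eqref{eq:inward} is a Wasserstein form of Minty's variational inequality \cite{Minty}, and integrating such an inequality along a segment is standard in optimization. Proving uniqueness by adding the players' first-order conditions is due to Rosen \cite{Rosen}.

\paragraph{Curves of measures.}
For the tangent velocity of a curve, Lemma~\ref{lem:euler} is \cite[Proposition 8.4.6]{AGS}. The passage to Corollary~\ref{cor:derivative} follows \cite[Theorem 8.4.7]{AGS}, where other velocities are treated through the orthogonality result \cite[Proposition 8.5.4]{AGS}. The lemma can also be deduced from the superposition principle \cite[Theorem 8.2.1]{AGS}; see \cite{FGR} for the related fact that divergence-free fields are metrically invisible to first order. We do not claim either statement as new. Estimates like \eqref{eq:frame} are familiar from flow matching \cite{AV,BDD}. Carrillo, Gwiazda and Skrzeczkowski \cite{CGS} combine composed flows with the Benamou--Brenier formula to compare sufficiently regular continuity equations.

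\paragraph{Dissipative evolutions.}
The step from \eqref{eq:mono} to contraction by Gr\"onwall's inequality is the same here as in \cite{CHMR,CSS}. Conger, Hoffmann and Savar\'e \cite{CHS} construct evolutions in metric spaces from variational inequalities, and obtain steady states and Nash equilibria under different, zeroth-order hypotheses. Bo\c t, Dom\'inguez Corella and L\^e \cite{BDL} use a superposition principle to obtain decay rates for demicontinuous monotone fields.

\subsection{Structure}
Section~\ref{sec:prelim} fixes the definitions and states the results we quote. Section~\ref{sec:main} contains the theorem and its proof. Appendix~\ref{sec:examples}, which the proof does not use, gives three examples explaining how the original statement must be read.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. Velocity fields are square integrable: $v_i[\rho]\in L^2(\rho_i)$ for $\rho\in\A$, so that the integral in \eqref{eq:mono} converges.

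We use the following basic facts \cite[Sections 7.1--7.2]{AGS}. The space $\Pbar$ is complete, and optimal plans exist. With $I^{s}(x,y)=(1-s)x+sy$, each $\gamma\in\Gamma^*(\mu,\nu)$ defines a geodesic $\mu^s_i=I^s_\sharp\gamma_i$, $s\in[0,1]$. The plan $(I^s,y)_\sharp\gamma_i$ is optimal between $\mu_i^s$ and $\nu_i$. Geodesic convexity of $\A$ means that any two of its points are joined by at least one such geodesic in $\A$.

A \emph{curve} is a continuous map $\mu:[0,\infty)\to\Ptwo(\R^k)$ that is locally absolutely continuous on $(0,\infty)$. A \emph{velocity} of $\mu$ is a Borel field $u$, with $u_t\in L^2(\mu_t)$ for a.e.\ $t$, such that $\partial_t\mu+\dv(\mu u)=0$ in distributions on $(0,\infty)\times\R^k$. In $\Pbar$, both terms apply species by species. The only further result we quote from optimal transport is the standard link between these two notions.

\begin{theorem}[{Curves and Velocities \cite{BB}, \cite[Theorem 8.3.1]{AGS}}]\label{thm:BB}
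\leavevmode
\begin{enumerate}
\item[(i)] If $\sigma:[0,h]\to\Ptwo(\R^k)$ is continuous and solves $\partial_s\sigma+\dv(\sigma w)=0$ for a Borel field $w$ with $\int_0^h\|w_s\|_{\sigma_s}\dd s<\infty$, then $\W(\sigma_0,\sigma_h)\le\int_0^h\|w_s\|_{\sigma_s}\dd s$.
\item[(ii)] Every curve $\mu$ has a velocity $w$ for which $t\mapsto\|w_t\|_{\mu_t}$ is locally integrable on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{definition}[Solutions and Steady States]
A \emph{solution} of \eqref{eq:flow} is a curve $\rho$ with velocity $v[\rho(t)]$. An \emph{$\A$-solution} is a solution that lies in $\A$ for all $t>0$, or a solution that is a limit of such solutions pointwise on $[0,\infty)$. A \emph{steady state} is a constant solution.
\end{definition}

Thus $\rho$ is a steady state when $v_i[\rho]\in L^2(\rho_i)$ and $\dv(\rho_iv_i[\rho])=0$ for all $i$. Its velocity need not vanish; for instance, a rotation preserves the standard Gaussian. Every steady state belongs to the set $S$ of \cite{CHMR}, which consists of the states with locally square integrable velocity.

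In the game setting, $\A=\A_1\times\dots\times\A_n$ and $F_i:\A\to\R$. We write $\rho_{-i}$ for the measures of all players other than $i$.

\begin{definition}[Nash Equilibrium]
A state $\rho\in\A$ is a Nash equilibrium if, for each $i$, the measure $\rho_i$ minimizes $F_i[\,\cdot\,,\rho_{-i}]$ over $\A_i$.
\end{definition}

The relation $v_i=-\nabla_{x_i}\delta_{\rho_i}F_i$ expresses that, along a geodesic $\mu_i^s=I^s_\sharp\gamma_i$ in $\A_i$ with $\rho_{-i}$ fixed, the cost $F_i$ decreases at the rate
\[
p_i(s)=\int\ip{y-x}{v_i[\mu_i^s,\rho_{-i}](I^s(x,y))}\dd\gamma_i(x,y)\,.
\]
We take it to mean just the chain rule and the first-order condition at a minimum:
\begin{enumerate}
\item[(G1)] $F_i[\mu_i^0,\rho_{-i}]-F_i[\mu_i^1,\rho_{-i}]=\int_0^1p_i(s)\dd s$;
\item[(G2)] $p_i(0)\le0$ if $\mu_i^0$ minimizes $F_i[\,\cdot\,,\rho_{-i}]$ over $\A_i$.
\end{enumerate}
The proof in \cite{CHMR} relies on the same two rules. The first underlies its passage from monotone gradients to convexity. The second appears there in the stronger form that the gradient vanishes at a minimizer.

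\section{Main Results}\label{sec:main}

Our first assumption is Assumption 1 of \cite{CHMR}. The second makes precise the standing assumption of \cite[Section 2]{CHMR} that solutions exist. We use it only to show that a steady state exists.

\begin{assumption}[Finite Length]\label{as:length}
There is $g\in L^1([0,\infty))$ with $\Wbar(\rho(t),\rho(s))\le\int_t^sg(\tau)\dd\tau$ for $0\le t\le s$.
\end{assumption}

\begin{assumption}[Existence of Solutions]\label{as:exist}
Each point of the closure of $\A$ is the initial value of an $\A$-solution.
\end{assumption}

\begin{theorem}[{Main Result; \cite[Theorem 3.2]{CHMR}}]\label{thm:main}
Let $v$ be $\lambda$-monotone in $\A$ with $\lambda>0$. Let $\rho$ be a solution of \eqref{eq:flow} that stays in $\A$ and satisfies Assumption~\ref{as:length}. Then $\rho^\infty=\lim_{t\to\infty}\rho(t)$ exists and has the following properties.
\begin{enumerate}
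\item[(a)] Under Assumption~\ref{as:exist}, $\rho^\infty$ is a steady state, and so $\rho^\infty\in S$. In all cases, no other steady state is an $\A$-solution; in particular, no other lies in $\A$. If $\A$ is compact, or merely closed, then $\rho^\infty\in\A$.
\item[(b)] $\Wbar(\rho(t),\rho^\infty)\le e^{-\lambda t}\,\Wbar(\rho(0),\rho^\infty)$ for all $t\ge0$.
\item[(c)] If $v_i=-\nabla_{x_i}\delta_{\rho_i}F_i$ for all $i$ and $\rho^\infty$ is a steady state in $\A$, then $\rho^\infty$ is the unique Nash equilibrium in $\A$. Moreover,
\begin{equation}\label{eq:growth}
F_i[\mu_i,\rho_{-i}^\infty]-F_i[\rho^\infty]\ge\frac\lambda2\,\W(\mu_i,\rho_i^\infty)^2\qquad\text{for all }\mu_i\in\A_i\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]
The proof of (a) in \cite{CHMR} treats the flow as a semigroup on $\Pbar$ and takes all its trajectories to lie in $\A$. In that setting Assumption~\ref{as:exist} holds and every solution is an $\A$-solution. Part (a) then gives existence and uniqueness in all of $\Pbar$, as asserted there. Assumption~\ref{as:exist} also holds whenever the flow preserves $\A$ and depends continuously on initial data in the closure of $\A$.

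With no such link between $\A$ and the solutions outside it, the existence and global uniqueness claims are false (Examples~\ref{ex:exist} and~\ref{ex:unique}). We use Assumption~\ref{as:exist} only at the point $\rho^\infty$, and there it is necessary. Indeed, if $\rho^\infty$ is a steady state, it is an $\A$-solution, being the limit of the shifts $\rho(\cdot+s)$.
\end{remark}

We prove the theorem in Section~\ref{sec:proof}, after one lemma about curves.

\subsection{Euler Steps}

\begin{lemma}[Euler Step]\label{lem:euler}
If $u$ is any velocity of a curve $\mu$ in $\Ptwo(\R^k)$, then for a.e.\ $t>0$,
\[
\W\big(\mu_{t+h},(\id+hu_t)_\sharp\mu_t\big)=o(h)\qquad\text{as }h\downarrow0\,.
\]
\end{lemma}

\begin{proof}
Suppose first that $t\mapsto\|u_t\|_{\mu_t}$ is locally integrable. Let $b\in C_c^\infty(\R^k;\R^k)$ have Lipschitz constant $L$. Its flow $\Phi_s$ is $e^{L|s|}$-Lipschitz and satisfies $\partial_s\Phi_{-s}=-D\Phi_{-s}\,b$. Testing the equation for $\mu_{t+s}$ with functions $\psi(s,\Phi_{-s}(x))$, $\psi\in C_c^\infty$, shows that
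\[
\sigma_s:=(\Phi_{-s})_\sharp\mu_{t+s}\quad\text{has velocity}\quad\big(D\Phi_{-s}\,(u_{t+s}-b)\big)\circ\Phi_s\,.
\]
Since $\mu_{t+h}=(\Phi_h)_\sharp\sigma_h$ and $\mu_t=\sigma_0$, Theorem~\ref{thm:BB}(i) gives
\begin{equation}\label{eq:frame}
\W\big(\mu_{t+h},(\Phi_h)_\sharp\mu_t\big)\le e^{Lh}\,\W(\sigma_h,\sigma_0)\le e^{2Lh}\int_t^{t+h}\|u_r-b\|_{\mu_r}\dd r\,.
\end{equation}
Also $\Phi_h=\id+hb+O(h^2)$ uniformly, so $(\Phi_h)_\sharp\mu_t$ is within distance $h\|u_t-b\|_{\mu_t}+O(h^2)$ of $(\id+hu_t)_\sharp\mu_t$. Hence, at each Lebesgue point $t$ of the integrand in \eqref{eq:frame},
\[
\limsup_{h\downarrow0}\frac1h\,\W\big(\mu_{t+h},(\id+hu_t)_\sharp\mu_t\big)\le2\|u_t-b\|_{\mu_t}\,.
\]
Let $b$ range over a countable subset of $C_c^\infty$ that is uniformly dense in $C_c$, and therefore dense in every $L^2(\mu_t)$. For a.e.\ $t$ the bound holds for all these $b$, so its left side is zero.

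For general $u$, take $w$ from Theorem~\ref{thm:BB}(ii). For $N\in\mathbb N$, set $u^N_t=u_t$ if $\|u_t\|_{\mu_t}\le N$, and $u^N_t=w_t$ otherwise. For each test function $\psi(t,x)$, testing both equations with $\chi(t)\psi$ for arbitrary smooth $\chi$ gives $\int\ip{\nabla\psi}{u_t-w_t}\dd\mu_t=0$ for a.e.\ $t$. So $u^N$ is a velocity of $\mu$, and the first case applies to it. This proves the claim for a.e.\ $t$ with $\|u_t\|_{\mu_t}\le N$, and $N$ is arbitrary.
\end{proof}

\begin{corollary}[Derivative of the Distance]\label{cor:derivative}
Let $\mu,\nu$ be curves in $\Pbar$ with velocities $u,w$. For a.e.\ $t$ and every $\gamma\in\Gamma^*(\mu_t,\nu_t)$,
\[
\frac{\mathrm d}{\mathrm dt}\Wbar(\mu_t,\nu_t)^2\le2\int\ip{x-y}{u_t(x)-w_t(y)}\dd\gamma(x,y)\,.
\]
\end{corollary}

\begin{proof}
The image of $\gamma$ under $(x,y)\mapsto(x+hu_t(x),y+hw_t(y))$ couples the two Euler steps. By Lemma~\ref{lem:euler}, applied to each species,
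\[
\Wbar(\mu_{t+h},\nu_{t+h})\le\big\|x-y+h\big(u_t(x)-w_t(y)\big)\big\|_\gamma+o(h)\,.
\]
Square, subtract $\Wbar(\mu_t,\nu_t)^2=\|x-y\|_\gamma^2$, divide by $h$ and let $h\downarrow0$. The derivative exists for a.e.\ $t$ because the distance is locally absolutely continuous.
\end{proof}

\subsection{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of (a) and (b)]
By Assumption~\ref{as:length}, $\rho(t)$ is Cauchy as $t\to\infty$. It therefore has a limit $\rho^\infty$ in the closure of $\A$.

Let $\eta$ be a solution that lies in $\A$ for $t>0$. Apply Corollary~\ref{cor:derivative} to $\eta$ and $\rho(\cdot+s)$. By \eqref{eq:mono} and Gr\"onwall's inequality, $\Wbar(\eta(t),\rho(t+s))\le e^{-\lambda t}\,\Wbar(\eta(0),\rho(s))$. Letting $s\to\infty$ gives
\begin{equation}\label{eq:attract}
\Wbar(\eta(t),\rho^\infty)\le e^{-\lambda t}\,\Wbar(\eta(0),\rho^\infty)\,.
\end{equation}
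This passes to pointwise limits, so it holds for every $\A$-solution $\eta$. We make three choices.
\begin{itemize}
\item Taking $\eta=\rho$ gives (b).
\item Taking $\eta$ constant forces $\eta=\rho^\infty$, which is uniqueness.
\item Taking $\eta(0)=\rho^\infty$, as Assumption~\ref{as:exist} allows, forces $\eta\equiv\rho^\infty$. So $\rho^\infty$ is a steady state.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of (c)]
Let $\mu\in\A$ and $\gamma\in\Gamma^*(\mu,\rho^\infty)$. The constant curves $\mu$ and $\rho^\infty$ have velocities $0$ and $v[\rho^\infty]$, so Corollary~\ref{cor:derivative} gives
\begin{equation}\label{eq:rest}
\int\ip{x-y}{v[\rho^\infty](y)}\dd\gamma(x,y)\le0\,.
\end{equation}
Together with \eqref{eq:mono}, this yields
\begin{equation}\label{eq:inward}
\sum_{i=1}^n\int\ip{y_i-x_i}{v_i[\mu](x_i)}\dd\gamma_i(x_i,y_i)\ge\lambda\,\Wbar(\mu,\rho^\infty)^2\,.
\end{equation}
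Now choose $\gamma$ so that its geodesic $\mu^s$ lies in $\A$.

If $\mu$ is a Nash equilibrium, each term on the left of \eqref{eq:inward} is nonpositive by (G2). Hence $\mu=\rho^\infty$.

If $\mu=(\mu_i,\rho^\infty_{-i})$, only species $i$ moves along $\mu^s$. Apply \eqref{eq:inward} to $\mu^s$ with the optimal plan $(I^s,y)_\sharp\gamma$. Since $y-I^s(x,y)=(1-s)(y-x)$, we get
\[
p_i(s)\ge\lambda(1-s)\,\W(\mu_i,\rho_i^\infty)^2\,,\qquad0\le s<1\,.
\]
Integrating and using (G1) gives \eqref{eq:growth}. In particular, $\rho^\infty$ is a Nash equilibrium.
\end{proof}

\begin{remark}[Weaker hypotheses]
(i) Assumption~\ref{as:length} can be omitted. The contraction estimate with $\eta=\rho$ gives $\Wbar(\rho(t),\rho(t+s))\le Ce^{-\lambda t}$ for $s\in[0,1]$. Summing a geometric series shows that $\rho(t)$ is Cauchy.

(ii) For equations with diffusion, $v$ may be defined and square integrable on only part of $\A$. The proof of (a) and (b) is unchanged if \eqref{eq:mono} is assumed on that part alone. For displacement convex costs, one may replace (G1) by the subgradient inequality \cite[(2.2a)]{CHMR} at $\rho^\infty$. Then \eqref{eq:growth} follows directly from \eqref{eq:rest}.
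\end{remark}

\appendix
\section{Auxiliary Examples}\label{sec:examples}

In each example there is one species on $\R$, and $\lambda=1$.

\begin{example}[Existence Needs Assumption~\ref{as:exist}]\label{ex:exist}
Let $v(x)=k-x$ for $x\in(k,k+1]$, $k\in\mathbb Z$, and let $\A=\{\delta_x:0<x\le1\}$. Then $v$ is monotone in $\A$. The maps $x\mapsto k+(x-k)e^{-t}$ produce a solution of finite length from every initial measure, and they preserve $\A$. For a steady state $\rho$, the finite measure $v\rho$ would have zero derivative, and would therefore vanish. Since $v$ has no zeros, there is no steady state.
\end{example}

\begin{example}[No Uniqueness Away from $\A$]\label{ex:unique}
Let $v(x)=\lfloor x\rfloor-x$ and $\A=\{\delta_x:0\le x\le\frac12\}$. Then $\A$ is compact, $v$ is monotone in $\A$, and both assumptions hold. Yet $\delta_k\in S$ is a steady state for every integer $k$.
\end{example}

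\begin{example}[Local Square Integrability Is Not Enough]
Let $G_m$ be the Gaussian density with mean $m$ and variance $1$, and let $\A=\{G_m:0\le m\le1\}$. Put $v[G_m]=-m$ for $m<1$ and $v[G_1]=-1/G_1$. Then $\A\subseteq S$ and \eqref{eq:mono} holds, with left side $+\infty$ when exactly one of the means is $1$. Both $G_0$ and $G_1$ solve $\dv(\rho\,v[\rho])=0$. So uniqueness fails even within $\A$ if the convention $v[\rho]\in L^2(\rho)$ is relaxed to $\rho\in S$. In \cite{CHMR} this case is excluded by taking the velocity of a steady state to vanish.
\end{example}

\end{document}
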